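\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[small]{titlesec}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Hyp}[Thm]{Hypothesis}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sv}{\mathbb{S}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\loc}{\mathrm{loc}}

\title{Stochastically Forced Compressible Fluids:\\ Weak Solutions Below the Exponent $d/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct global martingale solutions of the compressible Navier--Stokes equations with multiplicative noise, in a bounded domain of $\R^d$ and for arbitrary data of finite energy. The pressure is $\rho^\gamma$ with $\gamma\ge1$ and $\gamma>\frac{d(2d-3)}{4(d-1)}$. This covers every $\gamma\ge1$ in two dimensions and $\gamma>\frac98$ in three, where earlier stochastic results needed $\gamma>\frac d2$. The exponent $\frac98$ was recently reached by Liu and Zhang for the deterministic system on $\R^3$. In three dimensional bounded domains, and in all dimensions $d\ge4$, the range is new even without noise. We also show, for every $\gamma\ge1$, that Serre's estimate for the Euler equations survives the addition of viscosity: the density is locally in $L^{\gamma+\theta}$ for all $\theta<\frac1d$.
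\end{abstract}

\section{Introduction}

Let $D\subset\R^d$, $d\ge2$, be a smooth bounded domain and let $Q=(0,T)\times D$. We study the density $\rho$ and velocity $u$ of a gas governed by
\begin{equation}\label{sys}
\begin{cases}
\partial_t\rho+\Div(\rho u)=0,\\
\partial_t(\rho u)+\Div(\rho u\otimes u)+\nabla\rho^\gamma=\Div\Sv(u)+\sum_k\rho\,\sigma_k(\rho,\rho u,x)\dot\beta_k,\\
u|_{\partial D}=0,\qquad(\rho,\rho u)(0)=(\rho_0,m_0).
\end{cases}
\end{equation}
Here $\Sv(u)=2\mu\nabla u+\lambda\Div u\,I$ with $\mu,\lambda>0$, and the $\beta_k$ are independent Brownian motions. Smith \cite{Smith} constructed global weak solutions for $\gamma>\frac32$ if $d=2$, for $\gamma>\frac95$ if $d=3$, and for $\gamma>\frac d2$ if $d>3$. Our aim is to go below $\frac d2$, where the energy no longer prevents the convective term from concentrating.

\subsection{Hypotheses and Relevant Literature}

Put $H(\rho)=\rho^\gamma/(\gamma-1)$ if $\gamma>1$ and $H(\rho)=\rho\log\rho-\rho+1$ if $\gamma=1$. The energy is
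\[
\En(\rho,m)=\int_D\Big(\frac{|m|^2}{2\rho}+H(\rho)\Big)dx,
\]
where $|m|^2/\rho$ is $0$ at $(0,0)$ and $+\infty$ if $\rho=0\ne m$.

\begin{Hyp}\label{H1}
The exponent satisfies $\gamma\ge1$ and $\gamma>\gamma_d:=\dfrac{d(2d-3)}{4(d-1)}$.
\end{Hyp}

Thus $\gamma_2=\frac12$, $\gamma_3=\frac98$, $\gamma_4=\frac53$, and $\gamma_d<\frac d2-\frac14$ for all $d$.

\begin{Hyp}\label{H2}
The data are deterministic, $\rho_0\ge0$, and $\En(\rho_0,m_0)<\infty$.
\end{Hyp}

\begin{Hyp}\label{H3}
Each $\sigma_k:[0,\infty)\times\R^d\times D\to\R^d$ is continuous in $(\rho,m)$ and measurable in $x$. Moreover $|\sigma_k(\rho,m,x)|\le g_k(x)$, where $g:=\sum_kg_k^2\in L^{\gamma/(\gamma-1)}(D)$.
\end{Hyp}

Hypothesis \ref{H3} follows from the summability and continuity assumptions of \cite{Smith}. No Lipschitz condition is needed.

Martingale solutions were also obtained by Breit/Hofmanov\'a \cite{BH} and Wang/Wang \cite{WW}; see the book \cite{BFH}. To our knowledge, all results for \eqref{sys} with large data require $\gamma>\frac d2$. This is the range of the deterministic theory of Lions \cite{Lions} and Feireisl/Novotn\'y/Petzeltov\'a \cite{FNP,Feireisl}.

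Without noise, more is known when $d\le3$. The planar case $\gamma=1$ was treated by Plotnikov/Weigant \cite{PW} and, for general data, by Yu \cite{Yu}. In three dimensions, Hong/Peng/Zhu \cite{HPZ} proved that $\rho\in L^{\gamma+\theta}$ for $\theta<\frac16$. They deduced existence on the torus for $\gamma>\frac43$, and remark that this extends to bounded domains. The work closest to ours is the preprint of Liu/Zhang \cite{LZ}, which reaches $\gamma>\frac98$ on $\R^3$ through a bound for the momentum in $L^2_tH^{-1+\alpha}_x$.

For the Euler equations, Serre \cite{Serre} discovered that $\rho\in L^{\gamma+1/d}$, because the space-time stress tensor is positive and divergence free. Viscosity destroys the positivity, and \cite{HPZ} explains why Serre's argument does not apply to the Navier--Stokes system.

\subsection{Notion of Weak Solution and Statement of the Main Results}

We use the notion of solution in \cite{Smith}, adapted to include $\gamma=1$.

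\begin{Def}\label{def}
A weak solution of \eqref{sys} consists of a stochastic basis $(\Omega,\mathcal F,\{\mathcal F_t\},\mathbb P,\{\beta_k\})$ and a pair $(\rho,u)$, $\rho\ge0$, with the following properties.
\begin{enumerate}
\item The velocity is a progressively measurable element of $L^2(\Omega\times(0,T);H^1_0)$. The pair $(\rho,m)$, with $m=\rho u$ a.e., is progressively measurable and has weakly continuous paths in $L^\gamma\times L^{2\gamma/(\gamma+1)}$.
\item For all $t\in[0,T]$ and all scalar, respectively vector valued, $\phi\in C_c^\infty(D)$, almost surely
\begin{align*}
\int_D\rho(t)\phi&=\int_D\rho_0\phi+\int_0^t\!\!\int_Dm\cdot\nabla\phi,\\
\int_Dm(t)\cdot\phi&=\int_Dm_0\cdot\phi+\int_0^t\!\!\int_D[\rho u\otimes u+\rho^\gamma I-\Sv(u)]:\nabla\phi+\sum_k\int_0^t\!\!\int_D\rho\sigma_k(\rho,m,x)\cdot\phi\,dx\,d\beta_k.
\end{align*}
\item For all $p\ge1$, $\E\big[\sup_t\En(\rho,m)^p+|u|_{L^2_tH^1_x}^{2p}\big]<\infty$.
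\end{enumerate}
\end{Def}

\begin{Thm}\label{main}
Under Hypotheses \ref{H1}--\ref{H3}, system \eqref{sys} has a weak solution. Almost surely it satisfies the renormalized continuity equation \eqref{ren}, and $\rho\in L^{\gamma+\theta}_\loc(Q)$ for every $\theta<\frac1d$. For every $t$,
\begin{equation}\label{ei}
\E\Big[\En(\rho,m)(t)+\int_0^t\!\!\int_D\Sv(u):\nabla u\Big]\le\En(\rho_0,m_0)+\frac12\E\int_0^t\!\!\int_D\rho\sum_k|\sigma_k(\rho,m,x)|^2.
\end{equation}
If all $\sigma_k$ vanish, the solution may be taken deterministic.
\end{Thm}

The gain of integrability does not depend on Hypothesis \ref{H1}.

\begin{Thm}\label{serre}
Let $\gamma\ge1$ and $0<\theta<\frac1d$. Suppose $(\rho,u)$ solves the two equations of \eqref{sys}, without noise, in the sense of distributions on $Q$, and that
$|\rho^\gamma+\rho|u|^2|_{L^\infty_tL^1_x}+|\nabla u|_{L^2(Q)}^2\le R$.
Then for every compact $K\subset Q$,
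\[
\int_K\rho^{\gamma+\theta}\,dx\,dt\le C(R,K,\theta).
\]
\end{Thm}

In three dimensions this doubles the gain of \cite{HPZ}. One would like Theorem \ref{main} to hold for every $\gamma\ge1$. We prove this only for $d=2$. For $d=3$ we do not lower the exponent of \cite{LZ}, and the range $1\le\gamma\le\frac98$ remains open.

\subsection{Outline of the Proof and Main Difficulties}

Section \ref{S3} builds a single layer of approximations by time splitting, in the spirit of \cite{BV,Smith}. The estimates that follow use test functions which depend on the whole sample path, so It\^o calculus is not available for them. We therefore write the noise, path by path, as the material derivative of a bounded field plus a finite measure.

Section \ref{S4} tests the equations with convex functions of $(t,x)$, following Serre. The difficulty is the viscous term, which requires the spatial Hessian to be in $L^2$. For the density (Proposition \ref{dens}) we cap the Hessian, an idea taken from \cite{HPZ}. A single cap loses half of Serre's exponent. Our new device is a sequence of obstacle problems, each of which raises the cap only on a small set.

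For the momentum (Proposition \ref{mom}) we average over moving frames. On $\R^3$ and without noise, this bound is the key estimate of \cite{LZ}. There it is derived from a projected determinant estimate and a covering built from the momentum equation, and we follow that plan. What we add is a short proof that is local, holds in every dimension and tolerates noise.

Section \ref{S5} proves a deterministic compactness statement for sample paths. It uses the Lions--Feireisl method, with the variance argument of \cite{Yu,LZ}. Section \ref{S6} passes to the limit in law, and the obstacle problem is solved in the Appendix.

\section{Preliminaries}

\subsection{Notation}

Densities and velocities are extended by zero outside $D$. The symbols $\nabla$ and $\Delta$ act in $x$, while $D^2$ is the Hessian in $(t,x)$ and $D_x^2$ is its spatial block. For a symmetric matrix $M$ of order $1+d$, the spatial block is $M'$ and the bilinear form is $M(\cdot,\cdot)$. We write $D_t=\partial_t+u\cdot\nabla$ and $U=(1,u)$.

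We fix radial mollifiers $\kappa,\eta\ge0$ on $\R^d$, with $\kappa$ supported in the unit ball $B_1$ and $\kappa+|\nabla\kappa|\le C\eta$. We set $\kappa_r=r^{-d}\kappa(\cdot/r)$, and likewise $\eta_r$. Convolutions are in space. The letter $\zeta$ always denotes a function in $C_c^\infty(Q)$ with $0\le\zeta\le1$.

\subsection{Machinery from the Deterministic Theory}

Fix $\Gamma>\max(\gamma,d,4)$, and let
\[
\delta_n=n^{-\Gamma-1},\qquad P_n(\rho)=\rho^\gamma+\delta_n\rho^\Gamma,\qquad\En_n(\rho,m)=\En(\rho,m)+\frac{\delta_n}{\Gamma-1}\int_D\rho^\Gamma.
\]
The following is classical; see \cite[Theorem 7.2 and Section 7.5]{Lions} and \cite{FNP,Feireisl}.

\begin{Thm}\label{det}
Let $\gamma\ge1$, and let data with $\En_n<\infty$ be given at time $a$. The system \eqref{sys} without noise and with pressure $P_n$ has a weak solution on $[a,b]$ with $u\in L^2_tH^1_{0,x}$. The pair $(\rho,\rho u)$ is weakly continuous in $L^\Gamma\times L^{2\Gamma/(\Gamma+1)}$, the continuity equation holds on $\R^d$, and $\En_n(t)+\int_a^t\int_D\Sv(u):\nabla u\le\En_n(a)$ for every $t$.
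\end{Thm}

We also use the theorem of DiPerna/Lions \cite{DL}. Let $u\in L^2_tH^1_x$, and let $\rho\in L^2_{t,x}$ be nonnegative and solve $\partial_t\rho+\Div(\rho u)=h\in L^1_{t,x}$. Then
\begin{equation}\label{ren}
\partial_tb(\rho)+\Div(b(\rho)u)=\big(b(\rho)-\rho b'(\rho)\big)\Div u+b'(\rho)h
\end{equation}
for all $b\in C^1[0,\infty)$ with $b(0)=0$ and $b'$ compactly supported. The renormalized continuity equation is \eqref{ren} with $h=0$. To include initial data in it, we let $\rho$ equal its initial value and $u=0$ for $t<0$.

\begin{Lem}\label{transport}
Let $(\rho,u)$ be as in Theorem \ref{det} and let $|z_a|\le c$ on $D$. There is a field $z$ with $|z|\le c$ such that $\rho z$ is weakly continuous, $\rho z(a)=\rho(a)z_a$, and
\[
\partial_t(\rho z)+\Div(\rho z\otimes u)=0,\qquad\int_D\rho|z|^2(b)\le\int_D\rho(a)|z_a|^2.
\]
\end{Lem}

\begin{proof}
The density $\rho^\epsilon=\rho*\kappa_\epsilon+\epsilon$ solves the continuity equation with velocity $(\rho u)*\kappa_\epsilon/\rho^\epsilon$, which is smooth in $x$. Let $z^\epsilon$ be the transport of $z_a$ by this velocity. Then $|z^\epsilon|\le c$, the integral $\int\rho^\epsilon|z^\epsilon|^2$ is constant, and $\partial_t(\rho^\epsilon z^\epsilon)+\Div(z^\epsilon\otimes((\rho u)*\kappa_\epsilon))=0$. Take a weak-$\star$ limit $z$. The other factors converge strongly in $L^1$, and $\rho^\epsilon z^\epsilon$ converges weakly at every time by Arzel\`a--Ascoli. The inequality follows from the lower semicontinuity of $(\rho,y)\mapsto\int|y|^2/\rho$.
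\end{proof}

\section{$\tau$ Layer Existence}\label{S3}

Fix $n$, and put $\tau=T2^{-n}$ and $t_j=j\tau$. Let $\xi_{j,k}$, for $j\le2^n$ and $k\le n$, be independent symmetric signs. Start from $\rho_{0,n}=\min(\rho_0,n)$ and $m_{0,n}=\rho_{0,n}m_0/\rho_0$, so that $\En_n(0)\le\En(\rho_0,m_0)+C/n$.

On $[t_{j-1},t_j)$ let $(\rho_n,u_n)$ be a solution from Theorem \ref{det}, chosen as a function of the signs with first index less than $j$. Write $m_n=\rho_nu_n$. At time $t_j$ the density is continuous and the momentum jumps by $\rho_n(t_j)\vartheta_j$, where
\[
\vartheta_j=\sqrt\tau\sum_{k\le n}\sigma_{j,k}\,\xi_{j,k},\qquad\sigma_{j,k}(x)=\frac1\tau\int_{t_{j-1}}^{t_j}\sigma_k(\rho_n,m_n,x)\,dt.
\]
There are finitely many sample paths, so no question of measurability arises. For $\phi\in C_c^\infty(D)$,
\begin{equation}\label{appm}
\int_Dm_n(t)\cdot\phi=\int_Dm_{0,n}\cdot\phi+\int_0^t\!\!\int_D[m_n\otimes u_n+P_n(\rho_n)I-\Sv(u_n)]:\nabla\phi+\sum_{t_j\le t}\int_D\rho_n(t_j)\vartheta_j\cdot\phi.
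\end{equation}

\begin{Prop}\label{layer}
Let $K_n=\sup_t\En_n(t)+|u_n|^2_{L^2_tH^1_x}$. Then $\sup_n\E K_n^p<\infty$ for all $p\ge1$. Moreover, for each integer $i\ge1$ there are a field $z_n^i$ and a vector measure $f_n^i$ on $Q$ such that
\begin{equation}\label{zeq}
\partial_t\big(\rho_n(u_n-z_n^i)\big)+\Div\big(\rho_n(u_n-z_n^i)\otimes u_n\big)+\nabla P_n(\rho_n)=\Div\Sv(u_n)+f_n^i,
\end{equation}
with $|z_n^i|\le1/i$ and $\sup_n\E|f_n^i|(Q)\le Ci$.
\end{Prop}

\begin{proof}
Adding the energy inequalities and the jumps gives
\begin{equation}\label{appe}
\En_n(t)+\int_0^t\!\!\int_D\Sv(u_n):\nabla u_n\le\En_n(0)+\sum_{t_j\le t}\Big(\int_Dm_n(t_j-)\cdot\vartheta_j+\frac12\int_D\rho_n(t_j)|\vartheta_j|^2\Big).
\end{equation}
The first integrals in the sum are martingale differences. By Hypothesis \ref{H3}, $\int\rho_ng\le C(1+\En_n)$. Khintchine's inequality therefore bounds the conditional $L^p$ norms of the two integrals by $C\sqrt\tau(1+\En_n(t_j-))$ and $C\tau(1+\En_n(t_j-))$. The Burkholder--Davis--Gundy inequality and the discrete Gronwall lemma give the moment bounds.

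We build $z=z_n^i$ from $z(0)=0$, using Lemma \ref{transport} between the times $t_j$. At $t_j$ let $z^*=z(t_j-)+\vartheta_j$, and set $z(t_j)=z^*1_{\{|z^*|\le1/i\}}$. Then $\rho_n(u_n-z)$ jumps by $f_j=\rho_n(t_j)z^*1_{\{|z^*|>1/i\}}$. Hence \eqref{zeq} holds with $f_n^i=\sum_j\delta_{t_j}\otimes f_j$. Since $\vartheta_j$ has conditional mean zero,
\[
\frac1i\,\E|f_j|_{L^1}\le\E\int_D\rho_n(t_j)\big(|z^*|^2-|z(t_j)|^2\big)=\E\int_D\rho_n(t_j)\big(|z(t_j-)|^2-|z(t_j)|^2+|\vartheta_j|^2\big).
\]
Sum over $j$. The terms involving $z$ have a nonpositive sum by Lemma \ref{transport}, and the others add up to at most $C$.
\end{proof}

\section{Estimates from Convex Test Functions}\label{S4}

This section is deterministic. We consider fields on $Q$ with $\rho\ge0$, $|z|\le1$ and $\Pi\ge\max(\rho,\rho^\gamma)$ which satisfy, in the sense of distributions,
\begin{equation}\label{gen}
\partial_t\rho+\Div(\rho u)=0,\qquad\partial_t\big(\rho(u-z)\big)+\Div\big(\rho(u-z)\otimes u\big)+\nabla\Pi=\Div\Sv+f.
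\end{equation}
Here $\Sv$ is any matrix field, $f$ is a vector measure, and
\[
|\Pi+\rho|u|^2|_{L^\infty_tL^1_x}+|\Sv|_{L^2(Q)}^2+|f|(Q)\le R.
\]
By \eqref{zeq}, each sample path of Section \ref{S3} is of this form with $\Pi=1+P_n(\rho_n)$. Constants may depend on $R$, $\zeta$, $Q$ and the exponents. We prove two estimates.

\begin{Prop}\label{dens}
Let $\gamma\ge1$ and $\theta<\frac1d$. For all $K\ge1$, we have $\int_{\{\zeta^2\rho>K\}}\zeta^2\Pi\le CK^{-\theta}$.
\end{Prop}

\begin{Prop}\label{mom}
Assume Hypothesis \ref{H1}, and let $b=\frac{2d-3}{2d-2}$ and $0<\alpha<\frac{\gamma-\gamma_d}{1+\gamma-b}$. Then $\zeta^2\rho$, $\zeta^2\rho u$ and $\zeta^2\rho(u-z)$ have norm at most $C$ in $L^2(0,T;H^{-1+\alpha}(\R^d))$.
\end{Prop}

Theorem \ref{serre} follows from Proposition \ref{dens} with $z=0$, $f=0$ and $\Pi=1+\rho^\gamma$.

\subsection{The Basic Inequality}

Put $\varrho=\zeta^2\rho$ and $\pi=\zeta^2\Pi\ge\varrho$. We write $\varrho(E)$ and $\pi(E)$ for their integrals over a set $E$. For $M\ge0$ define
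\[
\Lc[M]=\varrho\,M(U,U)+\pi\tr M'\ge0.
\]

\begin{Lem}\label{basic}
Let $\psi,\Psi$ be convex functions on $\R^{1+d}$ with bounded second derivatives. Put $w=\psi-\Psi$ and $E=\{w\ne0\}$. Then
\[
\int_E\Lc[D^2\psi]\le3\int_E\Lc[D^2\Psi]+2\int\zeta^2\,\Sv:D_x^2w+C|\nabla w|_{L^\infty(Q)}+C\varrho(E)^{1/2}|\partial_tw|_{L^\infty(Q)}.
\]
\end{Lem}

\begin{proof}
Test the two equations of \eqref{gen} with $\zeta^2\partial_tw$ and $\zeta^2\nabla w$; this is justified by mollifying $w$. Since $D_t\partial_tw+u\cdot D_t\nabla w=D^2w(U,U)$, the sum is
\[
\int\Big(\varrho\,D^2w(U,U)+\pi\Delta w-\varrho\,D^2w\big((0,z),U\big)\Big)=\int\zeta^2\,\Sv:D_x^2w+\mathcal R.
\]
The remainder $\mathcal R$ contains $f$ and the derivatives of $\zeta$. The derivatives of $w$ vanish a.e.\ outside $E$, and $|D_t\zeta^2|\le C\zeta(1+|u|)$. So $\mathcal R$ is bounded by the last two terms of the claim. Finally, for $M\ge0$,
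\[
\varrho\,\big|M((0,z),U)\big|\le\tfrac12\varrho\,M(U,U)+\tfrac12\varrho\,M'(z,z)\le\tfrac12\Lc[M],
\]
because $|z|\le1$ and $\varrho\le\pi$. Apply this to $D^2\psi$ and to $D^2\Psi$.
\end{proof}

\subsection{Integrability Gain for the Density}

The test functions come from the next lemma, which is proved in the Appendix.

\begin{Lem}\label{obst}
Let $\Psi$ have bounded second derivatives on $\R^{1+d}$, with $D^2\Psi\ge I$ and $D_x^2\Psi\le\frac\Lambda2I$. Let $\epsilon>0$. There is a convex $\psi\le\Psi$ with bounded second derivatives such that $E=\{\psi<\Psi\}$ is bounded and:
\begin{enumerate}
\item[(a)] $D_x^2\psi\le\Lambda I$;
\item[(b)] $\int_E\det D^2\psi\le1+\int_E\varrho\,D^2\psi(U,U)$;
\item[(c)] outside a set of measure less than $\epsilon$, either $\det D_x^2\psi\ge\varrho/2$ or $\Delta\psi\ge\Lambda/2$;
\item[(d)] $|\Psi-\psi|_{L^\infty}^{(d+1)/2}\le C_d\int_E\det D^2\psi$.
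\end{enumerate}
\end{Lem}

\begin{proof}[Proof of Proposition \ref{dens}]
Let $A\ge24$ and $\psi_0=0$. Given $\psi_{j-1}$, set
\[
\Psi_j=6\psi_{j-1}+\tfrac12\big(A^{j-1}t^2+|x|^2\big).
\]
By (a), $D_x^2\Psi_j\le\frac12A^jI$. Let $\psi_j$ and $E_j$ be given by Lemma \ref{obst} with $\Psi=\Psi_j$ and $\Lambda=A^j$. We take $\epsilon$ so small that the exceptional set in (c) has $\pi$-measure at most $A^{-j}$. Put $w_j=\psi_j-\Psi_j$, and let $v_j=6v_{j-1}+w_j$ with $v_0=0$. Define
\[
Y_j=\int_{E_j}\Lc[D^2\psi_j],\qquad X_j=\int\big(\Lc[D^2\psi_j]-2A^{j-1}\varrho\big)_+,\qquad V_j=|v_j|_{L^\infty}.
\]
These numbers are finite, and $X_0=V_0=0$. We will prove
\begin{equation}\label{claim}
X_j+V_j\le C_jA,
\end{equation}
where $C_j$ is independent of $A$.

\emph{Step 1: the obstacle.} We have
\[
\Lc[D^2\Psi_j]\le6\big(\Lc[D^2\psi_{j-1}]-2A^{j-2}\varrho\big)_++2A^{j-1}\varrho+\varrho|u|^2+d\pi.
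\]
Since $D^2\psi_j=D^2\Psi_j$ a.e.\ outside $E_j$, it follows that
\begin{equation}\label{s1}
\int_{E_j}\Lc[D^2\Psi_j]\le6X_{j-1}+C+2A^{j-1}\varrho(E_j),\qquad X_j\le Y_j+6X_{j-1}+C.
\end{equation}

\emph{Step 2: the set where the determinant is too small.} Let $B_j=\{\det D_x^2\psi_j<\varrho/2\}$. On $B_j$, outside the exceptional set, (c) gives $\Lc[D^2\psi_j]-2A^{j-1}\varrho\ge\frac14A^j\pi$. Hence
\begin{equation}\label{s2}
\varrho(B_j)\le\pi(B_j)\le(4X_j+C)A^{-j}.
\end{equation}
This is also true for $j=0$.

\emph{Step 3: the size of $E_j$.} The function $w_j$ has compact support, so
\[
\int_{E_j}\det D^2\Psi_j=\int_{E_j}\det D^2\psi_j,\qquad\int_{E_j}\Delta\Psi_j=\int_{E_j}\Delta\psi_j.
\]
By the Schur complement formula, $\det D^2\Psi_j\ge A^{j-1}\det D_x^2\Psi_j$. So (b) yields
\begin{equation}\label{s3}
A^{j-1}\int_{E_j}\det D_x^2\Psi_j\le Y_j+1.
\end{equation}
Outside $B_{j-1}$ we have $\det D_x^2\Psi_j\ge6^d\varrho/2\ge18\varrho$. Together with \eqref{s2}, this gives
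\begin{equation}\label{s4}
A^{j-1}\varrho(E_j)\le\tfrac1{18}Y_j+4X_{j-1}+C.
\end{equation}
Also $\Delta\Psi_j\le d\det D_x^2\Psi_j$, because $D_x^2\Psi_j\ge I$. Both $D_x^2\psi_j$ and $D_x^2\Psi_j$ lie between $0$ and $A^jI$. Thus \eqref{s3} controls the viscous term:
\begin{equation}\label{s5}
\int|D_x^2w_j|^2\le2A^j\int_{E_j}(\Delta\psi_j+\Delta\Psi_j)\le4dA\,(Y_j+1).
\end{equation}

\emph{Step 4: first derivatives.} By (b) and (d), $V_j\le6V_{j-1}+C(Y_j+1)^{2/3}$. The function $\psi_j-v_j$ is a quadratic form, with second derivative at most $2A^{j-1}$ in $t$ and at most $C_j$ in $x$. As $\psi_j$ is convex, $\partial_t^2v_j\ge-2A^{j-1}$ and $D_x^2v_j\ge-C_jI$. A bounded function on $\R$ with $v''\ge-c$ satisfies $|v'|^2\le4c|v|_{L^\infty}$. Therefore
\begin{equation}\label{s6}
|\nabla w_j|^2\le C_j(V_j+V_{j-1}),\qquad|\partial_tw_j|^2\le CA^{j-1}(V_j+V_{j-1}).
\end{equation}

\emph{Step 5: conclusion.} Insert \eqref{s1}, \eqref{s5} and \eqref{s6} into Lemma \ref{basic}. With Young's inequality,
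\[
Y_j\le7A^{j-1}\varrho(E_j)+C_j\Big(X_{j-1}+V_{j-1}+A^{1/2}(Y_j+1)^{1/2}+(Y_j+1)^{2/3}\Big).
\]
By \eqref{s4}, all occurrences of $Y_j$ on the right can be absorbed. We get $Y_j\le C_j(X_{j-1}+V_{j-1}+A)$, and \eqref{claim} follows by induction.

By (a), the set $\{\varrho>2A^{jd}\}$ is contained in $B_j$ up to a null set. So \eqref{s2} and \eqref{claim} give $\pi(\{\varrho>2A^{jd}\})\le C_jA^{1-j}$ for all $A\ge24$. It remains to fix $j$ with $(1-\frac1j)\frac1d\ge\theta$.
\end{proof}

\subsection{Regularity Gain for the Momentum}

Fix $0<r\le1$. For $|v|\le1$ and $y\in\R^d$, integrate the stress along lines of velocity $v$:
\[
\mathsf T^v(y)=\int\Big(\big[\varrho\,(u-v)\otimes(u-v)+\pi I\big]*\eta_r\Big)(t,y+vt)\,dt,\qquad p^v(y)=\int(\pi*\eta_r)(t,y+vt)\,dt.
\]
These fields are continuous in $(v,y)$ and supported in a fixed ball, and $\mathsf T^v\ge p^vI$.

\begin{Lem}\label{frame}
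For every $\epsilon>0$, we have $J:=\min_{|v|\le1}\int(\det\mathsf T^v)^{1/(d-1)}dy\le C_\epsilon r^{-\epsilon}$.
\end{Lem}

\begin{proof}
We may assume $J>0$. Fix $v$ and let $F=(\det\mathsf T^v)^{1/(d-1)}$. By the theorems of Brenier and McCann \cite[Chapters 2 and 4]{Villani}, there is a convex $\psi$ on $\R^d$ with $|\nabla\psi|\le1$ whose pointwise Hessian has determinant $|B_1|F/|F|_{L^1}$ a.e.\ on $\{F>0\}$. The singular part of its Hessian measure is nonnegative. As in \cite{Serre}, the arithmetic-geometric mean inequality gives
\begin{equation}\label{amgm}
\int\mathsf T^v:D_y^2\psi\ge c|F|_{L^1}^{(d-1)/d}\ge cJ^{(d-1)/d}.
\end{equation}
With $c$ halved, the same $\psi$ serves for all nearby $v$. So we can choose $\psi=\psi^v$ measurably in $v$, with finitely many values.

Apply Lemma \ref{basic} to the convex function $w^v(t,x)=(\psi^v*\eta_r)(x-vt)$ and $\Psi=0$. Its first derivatives are bounded by $1$, and $\int\Lc[D^2w^v]$ is the left side of \eqref{amgm}. Integrating in $v$,
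\[
J^{(d-1)/d}\le C+C|\Phi|_{L^2(Q)},\qquad\Phi=\int_{B_1}D_x^2w^v\,dv.
\]
Let $\phi^v$ be $\nabla\psi^v$ multiplied by a fixed cutoff equal to one on a large ball. On $Q$ we have $\Phi=\int_{B_1}(\nabla\phi^v*\eta_r)(x-vt)\,dv$. By convexity, $\phi^v$ is bounded in $BV\cap L^\infty$, and hence in $H^s$ for every $s<\frac12$.

Plancherel's theorem in $t$ and Cauchy--Schwarz on the slices $v\cdot\xi=\text{const}$ give the averaging inequality of \cite{GLPS}:
\[
\int_\R\Big|\int_{B_1}e^{-itv\cdot\xi}a(v)\,dv\Big|^2dt\le\frac C{|\xi|}\int_{B_1}|a|^2dv.
\]
Consequently
\[
|\Phi|_{L^2(Q)}^2\le C\int_{B_1}\int|\xi|\,|\hat\eta(r\xi)|^2|\hat\phi^v(\xi)|^2\,d\xi\,dv\le C_s\,r^{2s-1}.
\]
Take $s$ close to $\frac12$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mom}]
Let $q=\varrho(u-z)$ and $a_r=|q*\kappa_r|+\varrho*\kappa_r$. Then $a_r$ dominates the $\kappa_r$-mollification of each of the three fields in the statement. Choose $v$ attaining the minimum in Lemma \ref{frame}. By \eqref{gen},
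\begin{align*}
(\partial_t+v\cdot\nabla)q&=-\Div\big(q\otimes(u-v)+\pi I-\zeta^2\Sv\big)+f_1,\\
(\partial_t+v\cdot\nabla)\varrho&=-\Div\big(\varrho(u-v)\big)+f_2,
\end{align*}
where $f_1,f_2$ are measures of mass at most $C$. Apart from $\zeta^2\Sv$, the fluxes are bounded by $C(\varrho|u-v|^2+\pi)$.

Convolve with $\kappa_r$ and integrate along the line $t\mapsto(t,y+vt)$, starting from $t=0$, where $\zeta$ vanishes. For a.e.\ $(t,y)$ we find
\begin{equation}\label{line}
r\,a_r(t,y+vt)\le C\tr\mathsf T^v(y)+CG(y),\qquad G=(\bar S+r\bar f)*\eta_r.
\end{equation}
Here $\bar S$ and $\bar f$ are the images of $\zeta^2|\Sv|$ and $|f_1|+|f_2|$ under $(t,x)\mapsto x-vt$. The function $\bar S$ is bounded in $L^2$ and supported in a fixed ball, and $r|\eta_r|_{L^{d/(d-1)}}=C$. So $|G|_{L^{d/(d-1)}}\le C$.

Every eigenvalue of $\mathsf T^v$ is at least $p^v$. Hence $\det\mathsf T^v\ge\frac1d(p^v)^{d-1}\tr\mathsf T^v\ge(p^v)^d$. By \eqref{line} and H\"older's inequality,
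\begin{equation}\label{key}
\iint(\pi*\eta_r)\,(ra_r)^{1/(d-1)}\,dx\,dt\le C\int p^v\big(\tr\mathsf T^v+G\big)^{1/(d-1)}dy\le C\big(J+J^{(d-1)/d}\big)\le C_\epsilon r^{-\epsilon}.
\end{equation}

Put $\varrho_r=\varrho*\eta_r$ and $e_r=[\varrho(1+|u|^2)]*\eta_r$. Then
\[
a_r^2\le C\varrho_re_r,\qquad e_r\le Cr^{-d},\qquad\iint e_r\le C,\qquad\varrho_r^\gamma\le\pi*\eta_r,
\]
the last by Jensen's inequality. Let $K=r^{-2+2\alpha}$. The integral of $(ra_r)^2$ over $\{\varrho_r\le K\}$ is at most $Cr^2K=Cr^{2\alpha}$.

On $\{\varrho_r>K\}$ we use $2=\frac1{d-1}+2b$ and $b<1\le\gamma$:
\[
(ra_r)^2\le C(ra_r)^{1/(d-1)}\big(r^{2-d}\varrho_r\big)^b\le C(ra_r)^{1/(d-1)}(\pi*\eta_r)\,K^{b-\gamma}r^{(2-d)b}.
\]
Since $db=2\gamma_d$, the last factor $K^{b-\gamma}r^{(2-d)b}$ is $r$ to the power $2(\gamma-\gamma_d)-2\alpha(\gamma-b)$. This power is greater than $2\alpha$. So \eqref{key} gives $|a_r|_{L^2_{t,x}}\le Cr^{-1+\alpha}$ for $0<r\le1$.

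Finally, $|\hat\kappa(r\xi)|\ge\frac12$ for $|\xi|\le c/r$. A dyadic summation gives the claim with any exponent smaller than $\alpha$. This suffices because the range of $\alpha$ is open.
\end{proof}

\section{Compactness of Sample Paths}\label{S5}

Fix numbers $R_0,R_1,\dots$. A sample path from Section \ref{S3} is \emph{admissible} if $K_n\le R_0$ and $|f_n^i|(Q)\le R_i$ for all $i\ge1$.

\begin{Prop}\label{comp}
Every sequence of admissible paths with $n\to\infty$ has a subsequence along which
\begin{gather*}
\rho_n\to\rho\ \text{ in }L^1(Q),\qquad u_n\rightharpoonup u\ \text{ in }L^2_tH^1_{0,x},\\
\sqrt{\rho_n}\,u_n\to\sqrt\rho\,u\ \text{ in }L^2_\loc(Q),\qquad P_n(\rho_n)\to\rho^\gamma\ \text{ in }L^1_\loc(Q).
\end{gather*}
\end{Prop}

Throughout the proof we fix $\alpha$ as in Proposition \ref{mom} and pass to subsequences freely. A bar denotes a weak limit.

\subsection{Preliminary Limit Passage}

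The energy bound makes $\rho_n$ and $m_n$ equi-integrable. So $\rho_n\rightharpoonup\rho$ and $m_n\rightharpoonup m$ in $L^1(Q)$, and $u_n\rightharpoonup u$ in $L^2_tH^1_{0,x}$. By lower semicontinuity, $|m|^2/\rho\in L^1(Q)$. By Proposition \ref{dens}, $P_n(\rho_n)$ is locally equi-integrable. In particular $\delta_n\rho_n^\Gamma\to0$ in $L^1_\loc(Q)$.

\begin{Lem}\label{kin}
We have $m=\rho u$, and $\int\zeta^2\rho_n|u_n|^2\to\int\zeta^2\rho|u|^2$ for every $\zeta$.
\end{Lem}

\begin{proof}
Let $N>\frac d2+1$. For each $i$, equation \eqref{zeq} bounds the total variation of $\zeta^2\rho_n(u_n-z_n^i)$ as a function of time with values in $H^{-N}$. By Proposition \ref{mom} and \cite{Simon}, this sequence is precompact in $L^2_tH^{-N}_x$. It differs from $\zeta^2m_n$ by $O(1/i)$ in that space, so $\zeta^2m_n$ is precompact there too. Interpolating with Proposition \ref{mom}, we get $\zeta^2m_n\to\zeta^2m$ in $L^2_tH^{-1}_x$. The same holds for $\zeta^2\rho_n$.

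Pairing with $u_n$, we see that $m_n=\rho_nu_n$ and $m_n\cdot u_n$ converge to the products of $\rho$ and $m$ with $u$, taken in the $H^{-1}$--$H^1$ duality. These are ordinary products. Indeed, the pairing of an integrable element of $L^2_tH^{-1}_x$ with a bounded element of $L^2_tH^1_x$ is an integral, by mollification. Testing $\zeta^2\rho$ with $\min(|u|,L)$ and letting $L\to\infty$ shows that $\zeta^2\rho|u|\in L^1$. Truncating $u$ and using dominated convergence then gives $m=\rho u$. The same truncation treats $m\cdot u$, since $|m||u|=|m|^2/\rho\in L^1$.
\end{proof}

\subsection{Weak Continuity of the Effective Viscous Flux}

Fix a smooth concave nondecreasing function $T_1$ with $T_1(s)=s$ on $[0,1]$ and $T_1=2$ on $[3,\infty)$. Put $T_k(s)=kT_1(s/k)$ and $\nu=2\mu+\lambda$. Let $\langle\cdot\rangle$ denote integration in $s$ against the Young measure of $\rho_n$. Thus $\langle s\rangle=\rho$ and $\langle T_k\rangle=\overline{T_k(\rho)}$.

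\begin{Lem}\label{flux}
Almost everywhere in $Q$,
\[
\nu\Big(\overline{T_k(\rho)\Div u}-\langle T_k\rangle\Div u\Big)=\langle s^\gamma T_k\rangle-\langle s^\gamma\rangle\langle T_k\rangle\ge0.
\]
\end{Lem}

\begin{proof}
Let $b_n=T_k(\rho_n)$. By \eqref{ren}, $\partial_tb_n+\Div(b_nu_n)=h_n$, where $h_n$ is bounded in $L^2$. For $0<r\le1$ set $G_r=\nabla\Delta^{-1}(\kappa_{r/2}-\kappa_r)$. By Newton's theorem, this smooth kernel is supported in the ball of radius $r$, and $|\nabla^lG_r|\le C_lr^{1-d-l}$.

The field $\varphi=G_r*b_n$ is a gradient, $|\varphi|\le Cr$, and
\[
(\partial_t+u_n\cdot\nabla)\varphi=G_r*h_n+\int\big[(u_n(x)-u_n(y))\cdot\nabla\big]G_r(x-y)\,b_n(y)\,dy.
\]
Since $|u_n-u_n(\cdot-y)|_{L^2}\le|y|\,|\nabla u_n|_{L^2}$, the right side is $O(r)$ in $L^2_{t,x}$ and $O(1)$ in $L^2_tH^1_x$. Hence it is $O(r^\alpha)$ in $L^2_tH^{1-\alpha}_x$.

Test \eqref{zeq}, for $i=1$, with $\zeta^2\varphi$. The inertial term is $O(r^\alpha)$ by Proposition \ref{mom}. The terms containing $f_n^1$ or a derivative of $\zeta$ are $O(r)$. As $\nabla\varphi$ is symmetric, integration by parts gives
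\[
\int\zeta^2\,\Sv(u_n):\nabla\varphi=\nu\int\zeta^2\Div u_n\Div\varphi+O(r).
\]
With $F_n=P_n(\rho_n)-\nu\Div u_n$, we conclude that $\int\zeta^2F_n\,(\kappa_{r/2}-\kappa_r)*b_n=O(r^\alpha)$. Summing over $r=\ell,\ell/2,\dots$ yields
\[
\Big|\int\zeta^2F_n\,(b_n-\kappa_\ell*b_n)\Big|\le C_k\ell^\alpha,
\]
uniformly in $n$.

The sequence $F_n$ converges weakly in $L^1_\loc$, and $\kappa_\ell*b_n$ converges uniformly by Arzel\`a--Ascoli. Let $n\to\infty$ and then $\ell\to0$. Since $\zeta$ is arbitrary, $\overline{F\,T_k(\rho)}=\overline F\,\langle T_k\rangle$, which is the stated identity. The sign holds because $s^\gamma$ and $T_k$ are nondecreasing.
\end{proof}

\subsection{Strong Convergence of the Density}

\begin{proof}[Proof of Proposition \ref{comp}]
\emph{Step 1: the variance is integrable.} Let $V_k=\langle|T_k-\langle T_k\rangle|^2\rangle$. For $s,s'\ge0$,
\[
(s^\gamma-s'^\gamma)(T_k(s)-T_k(s'))\ge|T_k(s)-T_k(s')|^{\gamma+1}\ge|T_k(s)-T_k(s')|^2-1.
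\]
So the right side in Lemma \ref{flux} is at least $V_k-\frac12$. The integral of the left side is $\nu\lim\int(T_k(\rho_n)-\langle T_k\rangle)\Div u_n$, which is at most $C(\int V_k)^{1/2}$. Hence $\int_QV_k\le C$ uniformly in $k$. By Fatou's lemma, $V=\langle|s-\rho|^2\rangle\in L^1(Q)$. Also $V_k\le V$, because $T_k$ is $1$-Lipschitz.

\emph{Step 2: the limit is renormalized.} The sequence $T_k(\rho_n)$ is precompact in $L^2_tH^{-1}_x$ by \eqref{ren}. Therefore
\[
\partial_t\langle T_k\rangle+\Div(\langle T_k\rangle u)=\bar h_k,\qquad\bar h_k=\overline{(T_k(\rho)-\rho T_k'(\rho))\Div u}.
\]
Apply \eqref{ren} to $\langle T_k\rangle$, with $b'$ supported in $[0,M]$. Since $|T_k-sT_k'|\le T_k1_{\{s>k\}}$,
\[
\int_Q|b'(\langle T_k\rangle)\,\bar h_k|\le C\Big(\int_{\{\langle T_k\rangle\le M\}}\langle T_k^21_{\{s>k\}}\rangle\Big)^{1/2}.
\]
On the domain of integration, the integrand is at most $M^2+V$. It tends to zero a.e.\ as $k\to\infty$, because $\langle s^2\rangle<\infty$ a.e. Moreover $\langle T_k\rangle\to\rho$ in $L^1$. So $(\rho,u)$ satisfies the renormalized continuity equation on $\R^d$, with initial value $\rho_0$.

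\emph{Step 3: there are no oscillations.} Let $L_k(s)=s\int_1^sT_k(y)y^{-2}dy$. Then $sL_k'-L_k=T_k$ and $L_k''=T_k'/s$, and $L_k$ is affine for large $s$. After a regularization at $s=0$, we may use $L_k$ to renormalize the equations of both $\rho_n$ and $\rho$. Integrate in space, subtract, and let $n\to\infty$. By Lemma \ref{flux}, for a.e.\ $t$,
\begin{align*}
\int_D\big(\langle L_k\rangle-L_k(\rho)\big)(t)&=\int_0^t\!\!\int_D\Big(T_k(\rho)\Div u-\overline{T_k(\rho)\Div u}\Big)\\
&\le|T_k(\rho)-\langle T_k\rangle|_{L^2(Q)}\,|\Div u|_{L^2(Q)}.
\end{align*}
The function $|T_k(\rho)-\langle T_k\rangle|$ is bounded by $V^{1/2}$ and tends to zero a.e. So the right side tends to zero as $k\to\infty$. The left side is nonnegative, and it is nondecreasing in $k$ because $L_k''$ is. It therefore vanishes for every $k$. As $L_k$ is strictly convex on $[0,k]$, the Young measure is a Dirac mass.

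Thus $\rho_n\to\rho$ in $L^1(Q)$, and the pressure converges by equi-integrability. Now $\sqrt{\rho_n}\,u_n\rightharpoonup\sqrt\rho\,u$ in $L^2(Q)$, and Lemma \ref{kin} makes this convergence locally strong.
\end{proof}

\section{Proof of the Main Result: $n\to\infty$}\label{S6}

\subsection{Compactness Step}

For $k\le n$, let $W_{n,k}$ be the piecewise linear function with $W_{n,k}(t_j)=\sqrt\tau\sum_{l\le j}\xi_{l,k}$. Set $W_{n,k}=0$ for $k>n$. Consider
\[
Z_n=\big(\rho_n,\ \sqrt{\rho_n}\,u_n,\ P_n(\rho_n),\ u_n,\ W_n,\ K_n\big)
\]
as a random variable in the Polish space
\[
L^1(Q)\times L^2_\loc(Q)\times L^1_\loc(Q)\times H^{-1}(Q)\times C[0,T]^{\mathbb N}\times\R.
\]
By Proposition \ref{layer} and Chebyshev's inequality, we can choose the $R_i$ so that paths are admissible with probability as close to one as we like, uniformly in $n$. Each $n$ has finitely many paths. So Proposition \ref{comp} and Donsker's theorem show that the laws of $Z_n$ are tight.

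By Skorohod's theorem, a subsequence can be realized on one probability space so that it converges almost surely. Each $Z_n$ is a function of $W_n$, which takes finitely many values and determines the signs. Hence all statements of Section \ref{S3} remain true on the new space.

Call the limits of $\rho_n$, $u_n$ and $W_n$ respectively $\rho$, $u$ and $\{\beta_k\}$. Almost surely $\sup_nK_n<\infty$, so $u_n\rightharpoonup u$ in $L^2_tH^1_{0,x}$. The second and third components then converge to $\sqrt\rho\,u$ and $\rho^\gamma$. The energy bound controls the neighborhoods of $t=0$ and $t=T$. It follows that $m_n\to m=\rho u$ in $L^1(Q)$, and that $m_n\otimes u_n$ and $P_n(\rho_n)$ converge in $L^1((0,T)\times D')$ for each $D'\Subset D$.

Let $\mathcal F_t$ be the completed $\sigma$-algebra generated by the restrictions of $\rho$, $u$ and $\{\beta_k\}$ to $(0,t)$. The corresponding restrictions at level $n$ are independent of the increments of $W_n$ after time $t+\tau$. Hence the $\beta_k$ are independent $\{\mathcal F_t\}$ Brownian motions. Backward time averages provide progressively measurable representatives of $\rho$ and $u$.

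\subsection{Identification Step}

Let $\hat\rho_n(t)=\rho_n(t_j)$ for $t\in(t_{j-1},t_j]$. Almost surely, whenever $a_n\to a$ in measure on $Q$ and $|a_n|\le C(1+g)$,
\begin{equation}\label{sample}
\int_D\hat\rho_na_n\,dx\to\int_D\rho\,a\,dx\quad\text{in }L^2(0,T).
\end{equation}
For a fixed smooth $a_n=a$, this follows from the continuity equation and the strong convergence of $\rho_n$. The general case follows by approximation, because the functions $\hat\rho_n(t)(1+g)$ are equi-integrable uniformly in $n$ and $t$. The equi-integrability comes from H\"older's inequality if $\gamma>1$, and from the $L\log L$ bound if $\gamma=1$.

\begin{Lem}
For each $t$ and $\phi\in C_c^\infty(D)$, the last term of \eqref{appm} converges in probability to $\sum_k\int_0^th_k\,d\beta_k$, where $h_k=\int_D\rho\sigma_k(\rho,m,x)\cdot\phi$.
\end{Lem}

\begin{proof}
We argue as in \cite{DGT}. On $(t_{j-1},t_j]$ put $h_{n,k}=\int_D\rho_n(t_j)\sigma_{j,k}\cdot\phi$ for $k\le n$, and $h_{n,k}=0$ for $k>n$. The term in question is $\sum_k\int h_{n,k}\,dW_{n,k}$, integrated up to the last grid time not exceeding $t$.

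Apply \eqref{sample} to $a_n=\sigma_k(\rho_n,m_n,x)\cdot\phi$, and to $\sum_{k>l}g_k^2$ for the tail. With the moment bounds, this gives $h_n\to h$ in $\mathcal H=L^2(\Omega\times(0,T);\ell^2)$.

Define $h^l$ by discarding the components $k>l$ and replacing $h$, on each dyadic interval of length $T2^{-l}$, by its mean over the preceding interval. On the first interval set $h^l=0$. Define $h_n^l$ likewise for $n\ge l$. On $(t_{j-1},t_j]$, both $h_n$ and $h_n^l$ depend only on the signs with first index less than $j$. So replacing $h_n$ by $h_n^l$ changes the sum by at most $|h_n-h_n^l|_{\mathcal H}$ in $L^2(\Omega)$. This norm tends to $|h-h^l|_{\mathcal H}$.

For fixed $l$, the sums with $h_n^l$ converge in probability to $\sum_k\int_0^th_k^l\,d\beta_k$, since $W_n$ converges uniformly. Finally $h^l\to h$ in $\mathcal H$ as $l\to\infty$.
\end{proof}

\subsection{Conclusion of the Proof of Theorem \ref{main}}

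We can now pass to the limit in the continuity equation and in \eqref{appm}. This gives both identities of Definition \ref{def} for a.e.\ $t$. Lower semicontinuity and Fatou's lemma give the moment bounds. The right sides of the identities are continuous and adapted. Using a countable dense set of test functions and the energy bound, we obtain a weakly continuous adapted version of $(\rho,m)$ for which they hold at every $t$. When $\gamma=1$, the energy bound supplies the equi-integrability needed for weak continuity in $L^1$.

The renormalized equation passes to the limit because $\rho_n$ converges strongly. By Proposition \ref{dens}, the norms of $\rho_n$ in $L^{\gamma+\theta}(K)$ are bounded in probability, for each compact $K\subset Q$ and each $\theta<\frac1d$. So $\rho\in L^{\gamma+\theta}_\loc(Q)$ almost surely.

To prove \eqref{ei}, take expectations in \eqref{appe}. By Jensen's inequality,
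\[
\E\int_D\rho_n(t_j)|\vartheta_j|^2\le\E\int_{t_{j-1}}^{t_j}\!\int_D\hat\rho_n\sum_k|\sigma_k(\rho_n,m_n,x)|^2.
\]
Then \eqref{sample} and lower semicontinuity give \eqref{ei} for a.e.\ $t$, and hence for every $t$ by weak continuity.

If all $\sigma_k$ vanish, we choose the approximations independently of the signs, and the limit is deterministic. \qed

\appendix
\section{The Obstacle Problem}

\begin{proof}[Proof of Lemma \ref{obst}]
Points of $\R^{1+d}$ are denoted by $p$. Write $\Theta_N=\operatorname{diag}(N,\Lambda I)$, and choose $N_0$ with $D^2\Psi\le\frac23\Theta_{N_0}$. Let $B$ be an open ball containing the support of $\varrho$. For $N\ge N_0$, pick $0\le\varrho_N\in C_c(B)$ with $|\varrho_N-\varrho|_{L^1}\le1/N$. For $M\ge0$ put
\[
F(p,M)=\max\big\{\det M'-\varrho_N(p),\ \tr(\Theta_N^{-1}M)-1\big\}.
\]
This function is continuous, and nondecreasing in $M$. Let $\mathcal S$ be the class of convex functions $\psi\le\Psi$ such that $F(p,D^2\chi(p))\ge0$ whenever a $C^2$ function $\chi$ touches $\psi$ from above at $p$. All contacts are understood locally. The condition is automatic outside $B$.

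\emph{Step 1: a barrier.} Let $P(p)=\frac12\Theta_{N_0}(p,p)-C_0$, and let $\underline\psi$ be the convex envelope of $\min(\Psi,P)$. If $C_0$ is large, the tangent planes of $P$ at points of $B$ lie below $\Psi$. So $\underline\psi=P$ on $B$. Since $\tr(\Theta_N^{-1}\Theta_{N_0})\ge d$, it follows that $\underline\psi\in\mathcal S$.

The bound $D^2\Psi\le\frac23\Theta_{N_0}$ shows that the Legendre transforms satisfy $\Psi^*\ge P^*$ outside a ball. So the tangent planes of $\Psi$ at distant points lie below $P$, and $\underline\psi=\Psi$ outside a bounded set. Note that $\underline\psi$ does not depend on $N$.

\emph{Step 2: Perron's method.} Let $\psi=\sup\mathcal S$. It is convex, and $\underline\psi\le\psi\le\Psi$, so $E$ is bounded. It belongs to $\mathcal S$, because a supremum of viscosity subsolutions is a subsolution \cite[Lemma 4.2]{CIL}.

Suppose a quadratic polynomial $\chi$ with $D^2\chi>0$ touches $\psi$ from below at $p\in E$. We claim that
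\begin{equation}\label{super}
F(p,D^2\chi)\le0.
\end{equation}
Otherwise, take $r$ and $c$ small. On the ball of radius $r$ about $p$, the polynomial $\tilde\chi=\chi+c(\frac12r^2-|\cdot-p|^2)$ is convex, lies below $\Psi$, and satisfies $F>0$. Near the boundary of that ball it lies below $\psi$. Replacing $\psi$ by $\max(\psi,\tilde\chi)$ on the ball gives an element of $\mathcal S$ that exceeds $\psi$ at $p$, a contradiction.

By \eqref{super}, $D^2\chi\le\Theta_N$. This last bound also holds if $p\notin E$, since $\chi$ then touches $\Psi$ from below.

\emph{Step 3: the bound on the Hessian.} We show that $\psi^*(\xi)-\frac12\Theta_N^{-1}(\xi,\xi)$ is convex. If not, the viscosity characterization of convexity \cite{ALL} gives a quadratic polynomial $\chi$ touching $\psi^*$ from above at some $\xi_0$, with $D^2\chi\not\ge\Theta_N^{-1}$. After adding a small multiple of $|\xi-\xi_0|^2$, we may assume $D^2\chi>0$. Then $\chi^*$ touches $\psi$ from below at the point $\nabla\chi(\xi_0)$. Step 2 gives $(D^2\chi)^{-1}\le\Theta_N$, a contradiction.

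Hence $0\le D^2\psi\le\Theta_N$, which proves (a). At a point of twice differentiability, with $M=D^2\psi$, we may test with paraboloids of Hessian $M\pm cI$ and let $c\to0$. This shows that $F(p,M)\ge0$ a.e. It also shows that, a.e.\ in $E$, either $\det M=0$ or $\det M'\le\varrho_N$.

\emph{Step 4: properties (b) and (c).} Let $s=\inf_{a\in\R^d}M((1,a),(1,a))$. Then $\det M=s\det M'$ and $s\le N$. So a.e.\ in $E$,
\[
\det M\le\varrho_Ns\le\varrho\,M(U,U)+N|\varrho_N-\varrho|,
\]
which gives (b).

Since $F\ge0$, the alternative in (c) can fail only at points of $B$ where $\varrho_N<\varrho/2$ or $\partial_t^2\psi\ge N/2$. The measure of the first set tends to zero as $N\to\infty$. So does that of the second, because convexity and $\underline\psi\le\psi\le\Psi$ bound $\int_B\partial_t^2\psi$ independently of $N$. Take $N$ large.

\emph{Step 5: property (d).} Let $\Psi-\psi$ attain its maximum $a>0$ at $p_0$, and let $\xi_0$ be the space-time gradient of $\Psi$ there. Suppose $|\xi-\xi_0|^2<2a$. Since $D^2\Psi\ge I$, for every $p$,
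\[
\Psi(p)-\xi\cdot p\ge\Psi(p_0)-\xi\cdot p_0-\tfrac12|\xi-\xi_0|^2>\psi(p_0)-\xi\cdot p_0.
\]
So the minimum of $\psi(p)-\xi\cdot p$ is attained in $E$. The image of $E$ under the gradient of $\psi$ therefore contains a ball of radius $\sqrt{2a}$, and the area formula gives (d).
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ALL} O. Alvarez, J.-M. Lasry, P.-L. Lions. Convex viscosity solutions and state constraints. \emph{J. Math. Pures Appl.} 76 (1997).
\bibitem{BV} F. Berthelin, J. Vovelle. Stochastic isentropic Euler equations. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 52 (2019).
\bibitem{BFH} D. Breit, E. Feireisl, M. Hofmanov\'a. \emph{Stochastically Forced Compressible Fluid Flows}. De Gruyter, 2018.
\bibitem{BH} D. Breit, M. Hofmanov\'a. Stochastic Navier--Stokes equations for compressible fluids. \emph{Indiana Univ. Math. J.} 65 (2016).
\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.} 27 (1992).
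\bibitem{DGT} A. Debussche, N. Glatt-Holtz, R. Temam. Local martingale and pathwise solutions for an abstract fluids model. \emph{Physica D} 240 (2011).
\bibitem{DL} R. J. DiPerna, P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989).
\bibitem{Feireisl} E. Feireisl. \emph{Dynamics of Viscous Compressible Fluids}. Oxford University Press, 2004.
\bibitem{FNP} E. Feireisl, A. Novotn\'y, H. Petzeltov\'a. On the existence of globally defined weak solutions to the Navier--Stokes equations. \emph{J. Math. Fluid Mech.} 3 (2001).
\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame, R. Sentis. Regularity of the moments of the solution of a transport equation. \emph{J. Funct. Anal.} 76 (1988).
\bibitem{HPZ} G. Hong, H. Peng, C. Zhu. Global renormalized finite-energy weak solutions to the three-dimensional compressible Navier--Stokes system on tori for $\gamma>4/3$. arXiv:2611.25843.
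\bibitem{Lions} P.-L. Lions. \emph{Mathematical Topics in Fluid Mechanics, Vol.~2: Compressible Models}. Oxford University Press, 1998.
\bibitem{LZ} Y. Liu, P. Zhang. Compactness from fractional momentum bounds and weak solutions of the compressible Navier--Stokes equations. arXiv:2611.27830.
\bibitem{PW} P. I. Plotnikov, W. Weigant. Isothermal Navier--Stokes equations and Radon transform. \emph{SIAM J. Math. Anal.} 47 (2015).
\bibitem{Serre} D. Serre. Divergence-free positive symmetric tensors and fluid dynamics. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018).
\bibitem{Simon} J. Simon. Compact sets in the space $L^p(0,T;B)$. \emph{Ann. Mat. Pura Appl.} 146 (1987).
\bibitem{Smith} S. A. Smith. Random perturbations of viscous compressible fluids: global existence of weak solutions. arXiv:1504.00951.
\bibitem{Villani} C. Villani. \emph{Topics in Optimal Transportation}. American Mathematical Society, 2003.
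\bibitem{WW} D. Wang, H. Wang. Global existence of martingale solutions to the three-dimensional stochastic compressible Navier--Stokes equations. \emph{Differential Integral Equations} 28 (2015).
\bibitem{Yu} C. Yu. Endpoint compactness and finite-energy weak solutions for the 2D isothermal compressible Navier--Stokes. arXiv:2610.12387.
\end{thebibliography}

\end{document}
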